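\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\id}{id}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kx}{k^{\times}}
\newcommand{\co}{\mathrm{co}}

\begin{document}

\title[Pointed Hopf algebra domains]{Pointed Hopf algebra domains of\\ Gelfand-Kirillov dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pointed Hopf algebras $H$ over an algebraically closed field $k$ of characteristic zero that are domains of Gelfand-Kirillov dimension two, whether affine or not. Those with $\Ext^1_H(k,k)\ne0$ were found by Goodearl and Zhang. We show that the others form a single family. In the affine case this proves a conjecture of Wang, Zhang and Zhuang.
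\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. A \emph{Hopf domain} is a Hopf $k$-algebra without zero divisors, and \emph{affine} means finitely generated as an algebra. Goodearl and Zhang listed the Hopf domains $H$ of Gelfand-Kirillov dimension (GK-dimension) two for which
\begin{equation}\tag{$\natural$}
\Ext^1_H(k,k)\neq0,
\end{equation}
first in the affine case \cite{GZ1} and then in general \cite{GZ2}. All of these turn out to be pointed.

Wang, Zhang and Zhuang \cite{WZZ1} discovered affine pointed Hopf domains $B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ of GK-dimension two for which $(\natural)$ can fail. They conjectured that no other pointed examples are missing from the list in \cite{GZ1}. Their Theorem 0.1 confirms this under two further assumptions:
\begin{enumerate}
\item[(a)] $H$ is generated by finitely many grouplike and skew primitive elements;
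\item[(b)] $H$ contains no Hopf subalgebra $k\langle x^{\pm1},y\mid xy=qyx\rangle$, with $x$ grouplike and $y$ skew primitive of weight $x$, where $q$ has order $5$ or $7$.
\end{enumerate}
They also settled the pointed case when $H$ is not locally PI \cite[Section 7]{WZZ3}. See \cite[Section 2]{BZ} for a survey.

Our main result replaces $(\natural)$ in \cite[Theorem 0.1]{GZ2} by the strictly weaker assumption that $H$ is pointed. Neither (a) nor (b) is needed.

\begin{theorem}\label{main}
Up to isomorphism, the pointed Hopf domains of GK-dimension two are the following.
\begin{enumerate}
\item $kG$, where $\ZZ^2\subseteq G\subseteq\QQ^2$.
\item $k(L\rtimes L')$, where $\ZZ\subseteq L\subseteq\QQ$ and $\ZZ\subseteq L'\subseteq\ZZ_{(2)}$, and the elements of $L'$ with odd numerator act on $L$ by $-1$, the others trivially.
\item $U(\mathfrak g)$, where $\dim\mathfrak g=2$.
\item $A_G(e,\chi)$, where $0\neq G\subseteq\QQ$ \cite[Example 1.2]{GZ2}.
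\item $C_G(e,\tau)$, where $0\neq G\subseteq\QQ$ \cite[Example 1.3]{GZ2}.
\item $B_G(\{p_i\},\chi)$, where $\ZZ\subseteq G\subseteq\QQ$ \cite[Construction 2.1]{GZ2}.
\item $B_G(\{p_i\},\{\chi_i\},\{\alpha_i\})$, where $\ZZ\subseteq G\subseteq\QQ$ and the $\alpha_i$ are not all equal {\rm[Construction \ref{constr}]}.
\end{enumerate}
Condition $(\natural)$ holds in {\rm(1)--(6)} and fails in {\rm(7)}.
\end{theorem}

Families (1)--(6) are those of \cite{GZ2}. The affine members of (7) are the examples of \cite{WZZ1}, so the conjecture follows.

\begin{corollary}\label{corconj}
An affine pointed Hopf domain $H$ of GK-dimension two with $\Ext^1_H(k,k)=0$ is isomorphic to some $B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ in which the $\alpha_i$ are not all equal.
\end{corollary}

\begin{corollary}\label{corprop}
Let $H$ be a pointed Hopf domain of GK-dimension two.
\begin{enumerate}
\item $H$ has countable dimension, and its grouplike and skew primitive elements generate it.
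\item $H$ is noetherian if and only if it is affine.
\item If $H$ is in family {\rm(7)}, then $2\le\gldim H\le3$ when there are exactly two $p_i$, and $\gldim H=\infty$ otherwise.
\end{enumerate}
\end{corollary}

The isomorphisms within family (7) are described in Proposition \ref{iso}.

Here is the idea of the proof. In the essential case, $H$ has a subquotient $R$ that is a comodule algebra of GK-dimension one. Given a proper Hopf subalgebra $K$ of known shape, we find an element of $R$ that normalizes the commutative subalgebra coming from $K$. Counting zeros and poles on a curve shows that the algebra they generate has a character. It therefore embeds in $H$, and so it is commutative by Tsen's theorem. A leading coefficient of the coaction is then a new skew primitive element commuting with the old ones.

Using Tsen's theorem on a well chosen subalgebra is an idea from \cite[Lemma 2.3]{WZZ1}, and $R$ resembles the cleft objects of the lifting method \cite{AAGMV}. The classification of Nichols algebras is not used.

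We have not been able to remove the word ``pointed''. By Theorem \ref{main}, a positive answer to the following question would complete the classification; compare \cite[Question 1.18]{BZ}.

\begin{question}
Is every Hopf domain of GK-dimension two pointed?
\end{question}

\subsection{Notation}
The group of grouplikes of $H$ is $G(H)$. An element $z$ is \emph{skew primitive of weight $g$} if $\Delta(z)=z\otimes1+g\otimes z$ with $g\in G(H)$. It is \emph{nontrivial} if $z\notin kG(H)$.

As in \cite{GZ2}, an element $a$ of a subgroup $G\subseteq\QQ$ is written $x^a$ in $kG$, and $x=x^1$. We order the $x^a$ by their exponents, and we write either $\chi(a)$ or $\chi(x^a)$ for the value of a character. The Hopf algebra $A(1,1)$ is the commutative algebra $k[x^{\pm1},y]$ with $x$ grouplike and $y$ skew primitive of weight $x$.

Comodules are left comodules, with coaction $\lambda$. A \emph{semi-invariant of weight $g$} is an element $n$ with $\lambda(n)=g\otimes n$. Those of weight $1$ in $N$ form the space $N^{\co}$. The \emph{weights of a comodule} are the weights of its one-dimensional subquotients.

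We use the following facts.
\begin{enumerate}
\item[(F1)] A domain of GK-dimension at most one over $k$ is commutative \cite[Lemma 4.5]{GZ1}.
\item[(F2)] If $J$ is a nonzero ideal of a domain $A$, then $\GKdim A/J\le\GKdim A-1$ \cite[Proposition 3.15]{KL}.
\item[(F3)] A pointed Hopf algebra is a directed union of affine Hopf subalgebras \cite[Corollary 3.4]{Zh}. If it is affine, its group of grouplikes is finitely generated \cite[Lemma 1.10]{WZZ1}.
\end{enumerate}

\section{Construction of the standard Hopf algebras}

The following construction combines those of \cite[Section 2]{GZ2} and \cite[Section 2]{WZZ1}.

\subsection{Construction}\label{constr}\mbox{}

{\bf Data.} Take a group $\ZZ\subseteq G\subseteq\QQ$, a possibly empty set $I$, and the following.
\begin{enumerate}
\item[(D1)] Pairwise coprime integers $p_i\ge2$, for $i\in I$, with $1/p_i\in G$.
\item[(D2)] Characters $\chi,\chi_i:G\to\kx$ such that $\chi(1)=1$, $\chi_i^{p_i}=\chi$, and $q_i:=\chi_i(1/p_i)$ has order $p_i$.
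\item[(D3)] Scalars $\alpha_i\in k$, all zero if $\chi$ is nontrivial.
\end{enumerate}
These conditions imply
\begin{equation}\label{obs}\tag{E1.0.1}
\chi_i(1)=1,\qquad \chi(1/p_i)=1,\qquad \chi_i(1/p_j)=1\quad(i\ne j).
\end{equation}
Indeed, the first two values equal $q_i^{p_i}$. The third has trivial $p_i$-th and $p_j$-th powers.

{\bf Algebra structure.} Let $K$ be generated by $kG$ and pairwise commuting elements $y$ and $y_i$ $(i\in I)$, subject to
\begin{equation}\label{rel}\tag{E1.0.2}
x^ay=\chi(a)yx^a,\qquad x^ay_i=\chi_i(a)y_ix^a,\qquad y_i^{p_i}=y+\alpha_i(x-1).
\end{equation}
A \emph{monomial} is a finite product $m=y^n\prod_iy_i^{e_i}$ with $n\geq0$ and $0\le e_i<p_i$. Put
$$\deg m=n+\sum_i e_i/p_i,\qquad g_m=x^{\deg m}.$$
By coprimality, distinct monomials have distinct degrees.

We can build $K$ from $kG[y]$ by adjoining each $y_i$ as a skew polynomial variable and factoring out the monic normal element $y_i^{p_i}-y-\alpha_i(x-1)$. Hence the monomials are a basis of $K$ over $kG$. They are eigenvectors for conjugation by $G$. Modulo terms of lower degree, a product of two monomials is a monomial. So $K$ is a domain. It is a directed union of subalgebras that are finite modules over $k[x^{\pm1},y]$, so $\GKdim K=2$.

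{\bf Hopf structure.} Let the $x^a$ be grouplike, and let $y$ and $y_i$ be skew primitive of weights $x$ and $x^{1/p_i}$. By \eqref{obs} and the $q$-binomial theorem, this is compatible with the relations.

The bialgebra $K$ is graded as a coalgebra, with $kG\,m$ in degree $\deg m$. So its coradical is $kG$, and it has an antipode \cite[Lemma 5.2.10]{Mo}. We call $K$ a \emph{standard} Hopf algebra. When $\chi$ is trivial we denote it by $B_G(\{p_i\},\{\chi_i\},\{\alpha_i\})$.

\begin{example}\label{ex}
(1) Suppose that $G=\ZZ(1/M)$, that $\chi$ is trivial and that $|I|\ge2$. Then $I$ is finite. In terms of the generators $x^{\pm1/M}$ and $y_i$, the algebra $K$ is one of the $B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ of \cite[Convention 2.5]{WZZ1}.

(2) Let the $p_i$ be all the primes and let $G=\sum_i\ZZ(1/p_i)$. Then $G/\ZZ\cong\bigoplus_i\ZZ/p_i\ZZ$. Take $\chi_i$ to be a faithful character of the $i$-th summand. Each choice of $\{\alpha_i\}$ gives a non-affine Hopf domain.
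\end{example}

\subsection{Basic properties}

\begin{lemma}\label{basic}
Let $K$ be standard.
\begin{enumerate}
\item The nontrivial skew primitive elements of $K$ are those of $\kx y+k(x-1)$ and of $\kx y_i+k(x^{1/p_i}-1)$.
\item $K$ satisfies $(\natural)$ if and only if the $\alpha_i$ are all equal.
\item A homomorphism from $K$ to an algebra is injective if it is injective on $k[x^{\pm1},y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The homogeneous components of a skew primitive element are skew primitive. Let $cm$ be one of them, with $0\ne c\in kG$ and $m\neq1$.

Suppose that $m$ is not one of $y,y_i$. Then $\Delta(cm)$ has a nonzero term in $K\otimes kG\,z$, for any $z\in\{y,y_i\}$ occurring in $m$. This is because the integers $n>0$ and the $q_i$-integers $(e)_{q_i}$ with $0<e<p_i$ are nonzero. Such a term is impossible. So $m\in\{y,y_i\}$, and then $\Delta(c)=c\otimes 1$ gives $c\in k$.

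(2) The group $\Ext^1_K(k,k)$ is the space of $\epsilon$-derivations $d:K\to k$. Since $q_i\ne1$, the relations \eqref{rel} give $d(y_i)=0$ and $d(y)+\alpha_id(x)=0$. If two $\alpha_i$ differ, then $d(x)=d(y)=0$, and so $d=0$. If the $\alpha_i$ all equal $\alpha$, then $K/(y+\alpha(x-1),\,y_i)=kG$, which has the derivation $x^a\mapsto a$.

(3) The image has GK-dimension two, so (F2) applies.
\end{proof}

\begin{proposition}\label{iso}
Two Hopf algebras in family {\rm(7)} are isomorphic if and only if, after reindexing, they have the same $G$, $p_i$ and $\chi_i$, and their scalars satisfy $\alpha_i=\mu\alpha_i'+\nu$ for some $\mu\in\kx$ and $\nu\in k$ independent of $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(1), $x$ is the only weight of a nontrivial skew primitive element that commutes with its weight. So an isomorphism fixes $x$, and hence fixes every $x^a$.

The same lemma shows that it sends $y$ to some $\mu y'-\nu(x-1)$, and the eigenvector $y_i$ to some $c_iy_i'$, with $p_i=p_i'$ and $\chi_i=\chi_i'$. Such an assignment respects \eqref{rel} exactly when $c_i^{p_i}=\mu$ and $\alpha_i=\mu\alpha'_i+\nu$.
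\end{proof}

\section{Initial analysis}

The following is assumed in this section and the next.

\begin{hypothesis}\label{hyp}
$H$ is an affine pointed Hopf domain of GK-dimension two, $G=G(H)$ is infinite cyclic, and $H$ has a Hopf subalgebra $P=k[x^{\pm1},y]\cong A(1,1)$.
\end{hypothesis}

We identify $G$ with a subgroup of $\QQ$ so that $x=x^1$. Let $t$ be the generator of $G$ with $t>1$. The group $G$ acts on $H$ by conjugation.

\subsection{Analysis of skew primitives}

Since $H$ is pointed, every nonzero comodule contains a nonzero semi-invariant. This gives a familiar freeness property.

\begin{lemma}\label{free}
\begin{enumerate}
\item Let $A$ be a comodule algebra whose nonzero semi-invariants are units. Let $N$ be a comodule and a left $A$-module with $\lambda(an)=\lambda(a)\lambda(n)$. If $n\in N$ is a nonzero semi-invariant, then $An$ is free on $n$.
\item For a Hopf subalgebra $K\subseteq H$, multiplication $K\otimes(H/K)^{\co}\to H/K$ is injective.
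\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of $n$ in (1) and the kernel in (2) are subcomodules that contain no nonzero semi-invariant.
\end{proof}

\begin{lemma}\label{pi}
\begin{enumerate}
\item Every left $P$-independent subset of $H$ is finite. In particular, $(H/K)^{\co}$ is finite dimensional for each Hopf subalgebra $K\supseteq P$.
\item $G$ acts diagonalizably on each finite dimensional $G$-stable subspace of $H$, and the eigenvalues are roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is an argument of Borho and Kraft; see \cite[Chapter 4]{KL}. The domain $H$ is Ore because it has finite GK-dimension. Let $Q$ be its quotient division ring, and let $V\ni1$ be a finite dimensional generating subspace of $H$.

Suppose that the left vector spaces $k(x,y)V^n\subseteq Q$ increase strictly. Then there are $P$-independent elements $v_n\in V^n$, which forces $\GKdim H\ge3$. So the chain stabilizes, and $k(x,y)H$ is finite dimensional over $k(x,y)$. The second assertion follows from Lemma \ref{free}(2).

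(2) Right multiplication on $k(x,y)H$ embeds $H$ in a matrix algebra over a field. By Posner's theorem, $Q$ is finite dimensional over its center. The minimal polynomial of $t$ over the center is separable, so conjugation by $t$ is a semisimple operator on $Q$. If $tzt^{-1}=cz$ with $z\ne0$ and $c\in k$, then taking reduced norms shows that $c$ is a root of unity.
\end{proof}

The next lemma is in the spirit of the growth estimates in \cite{WZZ2}.

\begin{lemma}\label{skew}
Let $z\in H$ be a nontrivial skew primitive element of weight $h$.
\begin{enumerate}
\item If $hz=zh$, then $h=x$ and $z\in\kx y+k(x-1)$.
\item If $hzh^{-1}=qz$, then $q$ has finite order $p$, and $h=x^{1/p}$, and $z^p\in\kx y+k(x-1)$.
\item In all cases $h=x^{1/p}$ for some integer $p\ge1$. The skew primitive elements of each weight form a finite dimensional space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The spaces $P_j=\sum_{i\le j}Pz^i$ are left coideals, and $z^j$ is semi-invariant modulo $P_{j-1}$. By Lemma \ref{free}(1), each $P_j/P_{j-1}$ is either zero or free on $z^j$. By Lemma \ref{pi}(1), there is $n\ge1$ such that $1,\dots,z^{n-1}$ are $P$-independent and $z^n=\sum_{j<n}a_jz^j$ with $a_j\in P$.

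Apply $\Delta$ and compare the coefficients of $1\otimes z^{n-1}$ in $H\otimes P$. This gives
$$h^n\otimes a_{n-1}+nzh^{n-1}\otimes1=\Delta(a_{n-1})(h^{n-1}\otimes1).$$
Applying $\id\otimes\epsilon$, we get $nz=a_{n-1}-\epsilon(a_{n-1})h$. So $z+c(h-1)\in P$ for some $c\in k$. Now use Lemma \ref{basic}(1) for $P$.

(2) The order $p$ is finite by Lemma \ref{pi}(2). The element $z^p$ is skew primitive of weight $h^p$ and commutes with $h$. If it were trivial, then $p>1$, and $k\langle h^{\pm1},z\rangle$ would be a noncommutative domain, finite as a module over $k[h^{\pm1}]$. This contradicts (F1). So (1) applies to $z^p$.

(3) By (1), $G$ preserves $ky+k(x-1)$, so $K_0=kG[y]$ is a Hopf subalgebra. If $z$ has weight $h$, then $h^{-1}z$ maps into $(H/K_0)^{\co}$. Finite dimensionality therefore follows from Lemmas \ref{pi}(1) and \ref{basic}(1). By Lemma \ref{pi}(2), the space of skew primitives of weight $h$ is spanned by $G$-eigenvectors. Apply (2) to a nontrivial one.
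\end{proof}

After adding a multiple of $x-1$ to $y$, we assume from now on that $y$ is a $G$-eigenvector, with character $\chi$. Then $kG[y]$ is a standard Hopf subalgebra of $H$ with $I=\emptyset$.

\subsection{A comodule algebra of GK-dimension one}

Let $E\subseteq H$ be an injective hull of the comodule $k1$. Since $H$ is injective with socle $kG$, we have $H=\bigoplus_{g\in G}gE$.

If $e\in E\setminus k$ is semi-invariant of weight $h$ modulo $k$, then $e-\epsilon(e)$ is a nontrivial skew primitive element of weight $h$. By Lemma \ref{skew}(3), $\soc(E/k)$ is finite dimensional and has weights $\geq t$.

The quotient of $E$ by any term of its socle series embeds in a sum of comodules $gE$, one for each weight of the next layer. By induction, the $n$-th layer of the socle series is finite dimensional and has weights $\ge t^n$. Here the socle is layer $0$.

Put $H_+=\bigoplus_{g\ge1}gE$. A left coideal with nonzero projection to $gE$ has $g$ among its weights. So $H_+$ is the largest left coideal with all weights $\ge1$. It is therefore a $G$-stable subalgebra, independent of the choice of $E$. In the same way, $tH_+=H_+t$ is the largest left coideal with all weights $>1$. Define
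$$R=H_+/tH_+.$$

\begin{lemma}\label{R}
\begin{enumerate}
\item $R$ is a comodule algebra with $\GKdim R\le1$, and $R\cong E$ as comodules. Its only semi-invariants are the scalars, and all weights of $R/k$ are $>1$.
\item $G$ acts diagonalizably on $R$. The map $\lambda:R\to H\otimes R$ is equivariant for the diagonal action on $H\otimes R$.
\item A comodule subalgebra $A\subseteq R$ that admits an algebra homomorphism $\varphi:A\to k$ is commutative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from the discussion above and (F2).

(2) For each $g$, the largest left coideal in $H_+$ with weights $\le g$ is finite dimensional and $G$-stable. These coideals exhaust $H_+$, so Lemma \ref{pi}(2) applies. Equivariance holds because $G$ acts on $H$ by Hopf automorphisms.

(3) The map $(\id\otimes\varphi)\lambda:A\to H$ is a homomorphism of comodule algebras. Its kernel contains no nonzero semi-invariant, so it is injective. Thus $A$ is a domain, and (F1) applies.
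\end{proof}

\section{Enlarging a standard Hopf subalgebra}

Keep Hypothesis \ref{hyp}. Let $K\subsetneq H$ be a standard Hopf subalgebra, generated by $G$, $y$ and elements $y_i$ for $i\in I$. The set $I$ is finite because $G$ is cyclic. We shall construct one more generator.

\subsection{The curve attached to $K$}

The monomials span a left coideal $E_K$ with socle $k$. Since $K=\bigoplus_g gE_K$, it is injective as a $K$-comodule. We may choose $E\supseteq E_K$.

Let $A_0\cong E_K$ be the image of $E_K$ in $R$. We use the same names for the monomials and their images. In $R$ we have $x=0$, so $y_i^{p_i}=y-\alpha_i$. Thus $A_0$ is a commutative comodule subalgebra of $R$. It is free of rank $p_I=\prod_ip_i$ over $k[y]$.

Let $\deg a$ be the largest degree of a monomial occurring in $a\in A_0$. Then $\deg(ab)=\deg a+\deg b$, so $A_0$ is a domain. Its quotient field $F$ is a function field in one variable, and $\deg$ defines a place $\infty$ of $F$ with value group $\ZZ(1/p_I)$.

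This place is totally ramified over the pole of $y$ in $k(y)$, so it is the only pole of $y$. The other places will be called \emph{finite}. The elements of $A_0$ are integral over $k[y]$, so they are regular at all finite places.

Let $\tau$ be a quotient of two monomials with $\deg\tau=-1/p_I$. It is a $G$-eigenvector, and $F\subseteq k((\tau))$. Hence $H\otimes F$ lies in the domain $H((\tau))$, in which $\tau$ is central. Both $\deg$ and the diagonal action of $G$ extend to $H((\tau))$.

For a monomial $m$,
\begin{equation}\label{lead}\tag{E3.0.1}
\lambda(m)\in g_m\otimes m+\sum_{\deg m'<\deg m}K\otimes m'.
\end{equation}
So for $0\ne a\in A_0$, the leading coefficient of $\lambda(a)\in K((\tau))$ is a unit. Therefore $\lambda$ extends to a $G$-equivariant, degree-preserving homomorphism $F\to K((\tau))$.

\subsection{A normalizing element}

We have $H/K\cong\bigoplus_g g(R/A_0)$ as comodules. So $\soc(R/A_0)$ is nonzero and has the same dimension as $(H/K)^{\co}$. This dimension is finite by Lemma \ref{pi}(1).

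Let $h>1$ be the largest weight of $\soc(R/A_0)$. By Lemma \ref{R}(2), there is a $G$-eigenvector $v\in R\setminus A_0$ with
$$\lambda(v)=h\otimes v+\beta,\qquad \beta=\sum_m\beta_m\otimes m\in H\otimes A_0.$$
Let $q$ be the eigenvalue of $h$ on $v$, and let $\sigma$ be the action of $h$ on $A_0$ and on $F$. By equivariance, the diagonal action satisfies
\begin{equation}\label{eig}\tag{E3.0.2}
h\cdot\beta=q\beta.
\end{equation}

\begin{lemma}\label{norm}
\begin{enumerate}
\item $\beta\notin K\otimes A_0$.
\item There is a $\sigma$-derivation $\delta$ of $A_0$ with $va=\sigma(a)v+\delta(a)$ for all $a\in A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $A_0+kv$ is a $K$-comodule, and its injective subcomodule $A_0$ splits off. This produces a non-scalar semi-invariant in $R$, contrary to Lemma \ref{R}(1).

(2) Let $z\in\{y,y_i\}$ have weight $g$, and write $\sigma(z)=cz$. Then $hz=czh$ in $H$. Modulo $H\otimes A_0$,
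$$\lambda(vz-czv)\equiv(hz-czh)\otimes v+hg\otimes(vz-czv)=hg\otimes(vz-czv).$$
Since $hg>h$, the choice of $h$ gives $vz-czv\in A_0$. The elements $z$ generate $A_0$, and the assertion follows.
\end{proof}

Thus $A=\sum_jA_0v^j$ is a comodule subalgebra of $R$. The element $v^j$ is semi-invariant modulo $\sum_{i<j}A_0v^i$. The powers of $v$ cannot all be $A_0$-independent, because $\GKdim R\le1$. By Lemma \ref{free}(1), $A$ is therefore free over $A_0$ on $1,v,\dots,v^{N-1}$ for some $N\ge2$.

Let $T=A_0[X;\sigma,\delta]$. The kernel of the map $T\to A$ given by $X\mapsto v$ is $Tf$, where $f$ is monic of degree $N$. Polynomials of degree $<N$ map injectively to $A$, which has two consequences.

First, the coaction lifts to an algebra homomorphism $\lambda:T\to H\otimes T$ with $\lambda(X)=h\otimes X+\beta$. Indeed, the relations to be checked have degree at most one in $X$.

Second,
\begin{equation}\label{semi}\tag{E3.1.1}
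\lambda(f)=h^N\otimes f.
\end{equation}
Indeed, the difference of the two sides has degree $<N$ and vanishes in $H\otimes A$.

\begin{lemma}\label{q}
The order $\ell$ of $q$ divides $N$, and $\ell>1$.
\end{lemma}

\begin{proof}
By \eqref{eig}, we have $(h\otimes X)\beta\equiv q\beta(h\otimes X)$ modulo $H\otimes A_0$. Write $f=X^N+aX^{N-1}+\cdots$. Comparing coefficients of $X^{N-1}$ in \eqref{semi} gives
$$(1+q+\cdots+q^{N-1})\beta=h\otimes a-\lambda(a)\in K\otimes A_0.$$
By Lemma \ref{norm}(1), $1+q+\cdots+q^{N-1}=0$.
\end{proof}

\subsection{The automorphism $\sigma$ is trivial}

This is the main step.

\begin{proposition}\label{key}
$\sigma=\id$.
\end{proposition}

\begin{proof}
Suppose not. We shall show that $A$ has a character, which is absurd.

{\bf Step 1. Removing $\delta$.}
Since $A_0$ is commutative, we have
$$\delta(a)(a'-\sigma(a'))=\delta(a')(a-\sigma(a))\qquad(a,a'\in A_0).$$
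So there is a unique $b\in F$ with $\delta(a)=b(a-\sigma(a))$ for all $a\in A_0$. Applying $h$ to the relation in Lemma \ref{norm}(2) gives $\sigma\delta=q\delta\sigma$. Hence $\sigma(b)=qb$.

Put $Y=X-b$. The localization of $T$ at $A_0\setminus\{0\}$ is $F[Y;\sigma]$. So $\lambda$ extends to a homomorphism
$$\lambda:F[Y;\sigma]\longrightarrow H((\tau))[Y;\sigma],$$
where on the right $\sigma$ acts on $\tau$ and fixes $H$. We omit tensor signs in this ring. Then
$$\lambda(Y)=hY+u,\qquad u=\beta+hb-\lambda(b)\in H((\tau)).$$
Each of the three terms of $u$ is multiplied by $q$ under the diagonal action of $h$. Consequently,
\begin{equation}\label{qc}\tag{E3.3.1}
h\cdot u=qu,\qquad (hY)u=q\,u(hY).
\end{equation}

Let $m$ be the monomial of largest degree with $\beta_m\notin K$. It exists by Lemma \ref{norm}(1). Since $u\equiv\beta$ modulo $K((\tau))$, the coefficient of $u$ in degree $\deg m$ lies outside $K$. In particular,
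\begin{equation}\label{degu}\tag{E3.3.2}
u\ne0\qquad\text{and}\qquad\deg u\ge0.
\end{equation}

{\bf Step 2. Semi-invariants of $F[Y;\sigma]$.}
We claim that if $e\in F[Y;\sigma]$ satisfies $\lambda(e)=ge$ with $1\ne g\in G$, then $e\in Tf$.

The set $J=\{a\in A_0\mid ae\in T\}$ is nonzero. Take $a\in J$, and write $\lambda(a)=\sum_jc_j\otimes a_j$ with the $c_j$ linearly independent. Then
$$\sum_jc_jg\otimes a_je=\lambda(ae)\in H\otimes T,$$
so every $a_j$ lies in $J$. Thus $J$ is a nonzero subcomodule of $R$, and it contains $1$. Hence $e\in T$. The image of $e$ in $A$ is a semi-invariant of weight $g\ne1$, so it is zero. This proves the claim.

{\bf Step 3. The shape of $f$.}
Write $f=\sum_jf_jY^j$ with $f_j\in F$ and $f_N=1$. Expand \eqref{semi} by the $q$-binomial theorem, using \eqref{qc}. The coefficient of $Y^{N-i}$ gives
$$\sum_{j=0}^i\binom{N-j}{i-j}_q\lambda(f_{N-j})\,u^{i-j}=h^if_{N-i}.$$
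By Lemma \ref{q}, we have $\binom Ni_q=0$ for $0<i<\ell$, and $\binom N\ell_q=N/\ell$.

By induction on $i$, for $0<i<\ell$ we get $\lambda(f_{N-i})=h^if_{N-i}$, and then $f_{N-i}=0$ by Step 2. Now take $i=\ell$ and set $c=(\ell/N)f_{N-\ell}$. We obtain
\begin{equation}\label{uc}\tag{E3.3.3}
u^\ell=h^\ell c-\lambda(c).
\end{equation}
Hence
$$\lambda(Y^\ell+c)=h^\ell Y^\ell+u^\ell+\lambda(c)=h^\ell(Y^\ell+c).$$
By Step 2, $Y^\ell+c\in Tf$. Since $\ell\le N$, it follows that $\ell=N$ and $f=Y^N+c$.

{\bf Step 4. $c$ is not a unit of $A_0[b]$.}
The homomorphism $F[Y;\sigma]\to F$ with $Y\mapsto0$ sends $X$ to $b$. It maps $T$ onto $A_0[b]$ and $f$ to $c$. So $c$ is a monic polynomial of degree $N$ in $b$, with coefficients in $A_0$.

Suppose that $c$ is a unit of $A_0[b]$. At a finite place where $b$ is regular, $c$ has neither a zero nor a pole. At a finite place where $b$ has a pole, so does $c$. Thus $c$ has no finite zero.

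On the other hand, \eqref{degu} and \eqref{uc} give
$$\deg c\ge N\deg u\ge0,$$
so $c$ does not vanish at $\infty$ either. Therefore $c\in\kx$, and $u^N=c(h^N-1)$.

In particular $\deg u=0$. The constant term $u_0\in H$ of $u$ is nonzero and satisfies
$$u_0^N=c(h^N-1),\qquad hu_0h^{-1}=qu_0.$$
So $k\langle h^{\pm1},u_0\rangle$ is a noncommutative subalgebra of $H$ of GK-dimension one. This contradicts (F1).

{\bf Step 5. Conclusion.}
By Step 4, $A=T/Tf$ maps onto the nonzero commutative affine algebra $A_0[b]/(c)$. So $A$ has a character, and it is commutative by Lemma \ref{R}(3). But if $\sigma(a)\ne a$, then
$$va-av=(\sigma(a)-a)v+\delta(a)\ne0,$$
since $1$ and $v$ are $A_0$-independent. This is the desired contradiction.
\end{proof}

\subsection{A new skew primitive element}

\begin{proposition}\label{step}
There is an element $z\in H\setminus K$ such that $K\langle z\rangle$ is a standard Hopf subalgebra with generators $G$, $y$, the $y_i$ and $z$.
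\end{proposition}

\begin{proof}
By Proposition \ref{key}, $h$ centralizes $K$. So \eqref{eig} says that $h\beta_mh^{-1}=q\beta_m$ for every $m$. Since $q\ne1$, no nonzero $\beta_m$ lies in $K$.

Let $m$ be the monomial of largest degree with $\beta_m\ne0$, and put $w=\beta_m\notin K$. Since $v$ and the monomials are $G$-eigenvectors, so is $w$. Let $\psi$ be its character. Then $\psi(h)=q$.

Compare the coefficients of $m$ in $(\Delta\otimes\id)\lambda(v)=(\id\otimes\lambda)\lambda(v)$, using \eqref{lead}. This gives
$$\Delta(w)=h\otimes w+w\otimes g_m.$$
So $z=wg_m^{-1}$ is a nontrivial skew primitive element of weight $hg_m^{-1}$.

Let $z'\in\{y,y_i\}$ have weight $g$. Applying $\lambda$ to $vz'-z'v=\delta(z')$, we get
$$[\beta,\lambda(z')]=\lambda(\delta(z'))-hg\otimes\delta(z')\in K\otimes A_0.$$
On the left, the monomial of degree $\deg m+\deg z'$ has coefficient
$$wg-gw=(1-\psi(g))wg.$$
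Since $w\notin K$, this forces $\psi(g)=1$. Thus $\psi(1)=\psi(1/p_i)=1$ for all $i$. Hence $\psi(g_m)=1$ and $\psi(hg_m^{-1})=q$.

By Lemma \ref{skew}(2), $z$ has weight $x^{1/p}$, where $p=\ell\ge2$. After rescaling $z$, we have
$$z^p=y+\alpha(x-1)$$
for some $\alpha\in k$. Since $z^p$ is a $G$-eigenvector, $\psi^p=\chi$, and $\alpha=0$ unless $\chi$ is trivial.

Let $d=\gcd(p,p_i)$. Then
$$q^{p/d}=\psi(1/d)=\psi(1/p_i)^{p_i/d}=1,$$
so $d=1$. We may therefore add $(p,\psi,\alpha)$ to the data of $K$, and (D1)--(D3) still hold. By \eqref{obs}, $\chi_i(1/p)=1$.

It remains to check the commutation relations. The element $z$ commutes with $x$, and hence with $y$. Each of $z$ and $y_i$ commutes with the weight of the other, so $[z,y_i]$ is skew primitive of weight $x^{(p+p_i)/pp_i}$.

This exponent is in lowest terms, with numerator greater than one. By Lemma \ref{skew}(3), $[z,y_i]\in kG$. But conjugation by $x^{1/p_i}$ multiplies $[z,y_i]$ by $q_i\ne1$. Hence $[z,y_i]=0$. Lemma \ref{basic}(3) completes the proof.
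\end{proof}

\section{Classification results}

\begin{theorem}\label{affine}
Under Hypothesis {\rm\ref{hyp}}, $H$ is standard. Any $G$-eigenvector in $\kx y+k(x-1)$ can serve as the generator $y$.
\end{theorem}

\begin{proof}
Start with $kG[y]$ and apply Proposition \ref{step} repeatedly. At each stage $\prod_ip_i$ divides $[G:\ZZ]$, so the process stops. It can stop only at $H$.
\end{proof}

\begin{theorem}\label{general}
Let $H$ be a pointed Hopf domain of GK-dimension two such that $G=G(H)$ is a subgroup of $\QQ$. If $H$ has a Hopf subalgebra $P\cong A(1,1)$, then $H$ is standard.
\end{theorem}

\begin{proof}
Write $P=k[x^{\pm1},y]$, and rescale $G$ so that $x=x^1$. By (F3), $H$ is a directed union of affine Hopf subalgebras $H'\supseteq P$. Each of them satisfies Hypothesis \ref{hyp}.

Every element of the abelian group $G$ acts diagonalizably on $ky+k(x-1)$, by Lemmas \ref{skew}(1) and \ref{pi}(2). So we may assume that $y$ is a $G$-eigenvector, with character $\chi$. By Theorem \ref{affine}, each $H'$ is standard with this generator $y$.

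Let $\{p_i\}_{i\in I}$ be the set of integers $p\geq 2$ for which $x^{1/p}$ is the weight of a nontrivial skew primitive element of $H$. Apply Lemma \ref{basic}(1) to the $H'$. It shows that the skew primitives of weight $x^{1/p_i}$ form a two-dimensional space. This space contains a unique line on which $x^{1/p_i}$ acts by a scalar different from $1$.

That line is $G$-stable, say with character $\chi_i$. It is spanned by an element $y_i$ with $y_i^{p_i}=y+\alpha_i(x-1)$ for some $\alpha_i\in k$.

Conditions (D1)--(D3), the relations \eqref{rel} and the commutativity of $y$ and the $y_i$ can all be checked in the subalgebras $H'$, so they hold. The elements of $G$, $y$ and the $y_i$ generate every $H'$, and hence $H$. Now apply Lemma \ref{basic}(3).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $H$ be a pointed Hopf domain of GK-dimension two, and put $G=G(H)$. We use three results from \cite{GZ2}.
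\begin{enumerate}
\item[(i)] The GK-dimension of $kG$ is $0$, $1$ or $2$. If it is $0$ or $2$, then $H$ is in one of the families (1)--(3) \cite[Section 3.1 and Proposition 3.1]{GZ2}.
\item[(ii)] If it is $1$, then $G$ is a nonzero subgroup of $\QQ$. If in addition $H$ does not contain $A(1,1)$, then $H$ is in family (4) or (5) \cite[Lemma 1.1 and Corollary 1.5]{GZ2}.
\item[(iii)] If $H$ satisfies $(\natural)$, then it is in one of the families (1)--(6) \cite[Theorem 0.1]{GZ2}.
\end{enumerate}
By (i) and (ii), we may assume that Theorem \ref{general} applies, so that $H$ is standard. If the $\alpha_i$ are all equal, then Lemma \ref{basic}(2) and (iii) place $H$ in one of the families (1)--(6). Otherwise $\chi$ is trivial by (D3), and $H$ is in family (7).

Conversely, the listed algebras are pointed Hopf domains of GK-dimension two, by \cite{GZ2} and Construction \ref{constr}. Each algebra in (1)--(6) maps, compatibly with the counits, onto a polynomial ring in one variable or onto the group algebra of a nonzero subgroup of $\QQ$. So it satisfies $(\natural)$. The algebras in (7) do not, by Lemma \ref{basic}(2).
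\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{corconj}}]
By Theorem \ref{main}, $H$ is in family (7). By (F3), $G$ is cyclic. Now apply Example \ref{ex}(1).
\end{proof}

\section{Other properties}

\begin{proof}[Proof of Corollary {\rm\ref{corprop}}]
(1) For families (1)--(6) this is \cite[Corollary 0.2]{GZ2}. For family (7) it follows from the construction.

(2) A noetherian pointed Hopf algebra is affine \cite[Theorem 0.5(3)]{GZ2}. Conversely, let $H$ be affine. If $(\natural)$ holds, then $H$ is noetherian by \cite[Theorem 0.1]{GZ1}. If not, then $G$ is cyclic and $I$ is finite. So $H$ is a finite module over $k[x^{\pm1},y]$, and again it is noetherian.

(3) Write $H$ as the union of an ascending chain of affine standard Hopf subalgebras $K_n$. We may assume that each $K_n$ contains $y_i$ and $y_j$ for some fixed $i,j$ with $\alpha_i\neq\alpha_j$. By \cite[Theorem 0.3]{WZZ1}, $\gldim K_n$ is $2$ if $K_n$ has exactly two generators $y_i$, and it is infinite otherwise.

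The global dimension of a Hopf algebra equals the projective dimension of its trivial module \cite{LL}. Moreover, $H$ is free over $K_n$ \cite{Ra}. Hence $\gldim H\ge\gldim K_n$ for all $n$. Finally, $\gldim H\le1+\sup_n\gldim K_n$ by \cite{Be}.
\end{proof}

\begin{thebibliography}{AAGMV}

\bibitem[AAGMV]{AAGMV}
N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka and C. Vay,
\emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra {\bf 218} (2014), 684--703.

\bibitem[Be]{Be}
I. Berstein, \emph{On the dimension of modules and algebras. IX. Direct limits}, Nagoya Math. J. {\bf 13} (1958), 83--84.

\bibitem[BZ]{BZ}
K.A. Brown and J.J. Zhang, \emph{Survey on Hopf algebras of GK-dimension 1 and 2}, arXiv:2003.14251.

\bibitem[GZ1]{GZ1}
K.R. Goodearl and J.J. Zhang, \emph{Noetherian Hopf algebra domains of Gelfand-Kirillov dimension two}, J. Algebra {\bf 324} (2010), 3131--3168.

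\bibitem[GZ2]{GZ2}
K.R. Goodearl and J.J. Zhang, \emph{Non-affine Hopf algebra domains of Gelfand-Kirillov dimension two}, Glasgow Math. J. {\bf 59} (2017), 563--593. Numbering as in arXiv:1606.04177.

\bibitem[KL]{KL}
G.R. Krause and T.H. Lenagan, \emph{Growth of Algebras and Gelfand-Kirillov Dimension}, revised edition, Amer. Math. Soc., Providence, 2000.

\bibitem[LL]{LL}
M.E. Lorenz and M. Lorenz, \emph{On crossed products of Hopf algebras}, Proc. Amer. Math. Soc. {\bf 123} (1995), 33--38.

\bibitem[Mo]{Mo}
S. Montgomery, \emph{Hopf Algebras and their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., Providence, 1993.

\bibitem[Ra]{Ra}
D.E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra {\bf 45} (1977), 266--273.

\bibitem[WZZ1]{WZZ1}
D.-G. Wang, J.J. Zhang and G. Zhuang, \emph{Hopf algebras of GK-dimension two with vanishing Ext-group}, J. Algebra {\bf 388} (2013), 219--247.

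\bibitem[WZZ2]{WZZ2}
D.-G. Wang, J.J. Zhang and G. Zhuang, \emph{Lower bounds of growth of Hopf algebras}, Trans. Amer. Math. Soc. {\bf 365} (2013), 4963--4986.

\bibitem[WZZ3]{WZZ3}
D.-G. Wang, J.J. Zhang and G. Zhuang, \emph{Primitive cohomology of Hopf algebras}, arXiv:1411.4672.

\bibitem[Zh]{Zh}
G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand-Kirillov dimension}, J. London Math. Soc. (2) {\bf 87} (2013), 877--898.

\end{thebibliography}
\end{document}
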